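# A short proof of the quantization theorem for global pseudodifferential operators of infinite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asensio proved that an operator with a global ultradifferentiable amplitude of infinite order is, up to a regularizing operator, the $\tau$-quantization of a symbol with the usual asymptotic expansion. We give a short direct proof. The symbol is defined by one explicit integral, and one Fourier estimate yields both the regularity of the error and the expansion. No formal series is resummed and no ultradifferential operator is used. The proof also gives a stronger remainder estimate and removes an auxiliary assumption on the weight.

## 1. Statement and previous work

A *weight* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, vanishing on $[0,1]$, such that $\varphi(s)=\omega(e^s)$ is convex and, for some $L\ge1$,
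$$
\omega(et)\le L(\omega(t)+1),\qquad \int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty,\qquad \log t=o(\omega(t)).
$$
We write $\omega(x)=\omega(|x|)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\partial$. The conditions imply $\omega(x+y)\le L(\omega(x)+\omega(y)+1)$ and $\omega(t)=o(t)$.

Fix $0<\rho\le1$. With $\varphi^*$ the Young conjugate of $\varphi$, put
$$
W_n(k)=e^{n\varphi^*(k/n)}=\sup_{t\ge1}t^ke^{-n\omega(t)},\qquad
B_n(k,z)=\Big(\frac{W_n(k)}{\langle z\rangle^{k}}\Big)^{\rho}.
$$
An estimate containing $C_n$ is required for every $n$, with $C_n$ independent of the points and multi-indices. For $m\in\mathbb R$, symbols $p\in GS^{m,\omega}_\rho$ on $\mathbb R^{2d}$ and amplitudes $a\in GA^{m,\omega}_\rho$ on $\mathbb R^{3d}$ are the smooth functions satisfying
$$
|\partial^\alpha p(z)|\le C_nB_n(|\alpha|,z)e^{m\omega(z)},
$$
$$
|\partial^\alpha a(x,y,\xi)|\le C_n\langle x-y\rangle^{\rho|\alpha|}B_n\big(|\alpha|,(x,y,\xi)\big)e^{m\omega(x,y,\xi)}.
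$$

We write $p\sim\sum p_j$ *in order $m$* if there are $R\ge1$ and integers $N_n$ such that, wherever $W_n(N)\le(\langle z\rangle/R)^N$, both
$$
|\partial^\alpha p_N(z)|\quad(N\ge0)\qquad\text{and}\qquad
\Big|\partial^\alpha\Big(p-\sum_{j<N}p_j\Big)(z)\Big|\quad(N\ge N_n)
$$
are at most $C_nB_n(|\alpha|+N,z)e^{m\omega(z)}$. This is equivalence of formal sums in the sense of [A, Definitions 3.1 and 3.2].

Björck's space $\mathcal S_\omega$ is the Fréchet space with seminorms $\sup_{\alpha,x}|\partial^\alpha f(x)|e^{n\omega(x)}/W_n(|\alpha|)$. For equivalent definitions see [BJO, Theorem 4.8] and [AJ, Lemma 2.11]. For $f\in\mathcal S_\omega(\mathbb R^d)$ let
$$
\operatorname{Op}(a)f(x)=\int\Big(\int e^{i(x-y)\cdot\xi}a(x,y,\xi)f(y)\,dy\Big)d\xi .
$$
The operator with amplitude $p((1-\tau)x+\tau y,\xi)$ is denoted $\operatorname{Op}_\tau(p)$. An operator is *regularizing* if it has a kernel in $\mathcal S_\omega(\mathbb R^{2d})$.

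**Theorem A** (Asensio [A, Theorem 3.11]). *Let $a\in GA^{m,\omega}_\rho$, $\tau\in\mathbb R$ and $m'=\max\{m,mL\}$. There is $p\in GS^{m',\omega}_\rho$ such that $\operatorname{Op}(a)-\operatorname{Op}_\tau(p)$ is regularizing and $p\sim\sum p_j$ in order $m'$, where*
$$
p_j(x,\xi)=\sum_{|\beta+\gamma|=j}\frac{\tau^{|\beta|}(1-\tau)^{|\gamma|}}{\beta!\,\gamma!}\,
\partial_\xi^{\beta+\gamma}(-D_x)^\beta D_y^\gamma a(x,y,\xi)\Big|_{y=x}.
$$
*The symbol $p$ is unique modulo symbols of regularizing operators.*

### Previous proofs

The model is Shubin's theorem for finite order [S, Theorem 23.2]. Fernández, Galbis and Jornet [FGJ] proved a local infinite-order version, and Prangoski [P] a global version for weight sequences. Asensio and Jornet [AJ] treated $\tau=0$ in the present classes.

The only proof of Theorem A that I know is the one in [A]. It has four parts:

1. The series $\sum p_j$ is resummed with cutoffs chosen by a diagonal argument [AJ, Theorem 4.6].
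2. Both operators are expanded in series [A, Lemmas 3.5 and 3.6].
3. A separate theorem controls the kernel off the diagonal [AJ, Theorem 5.2].
4. Three families of error kernels are estimated using ultradifferential operators built from entire functions of prescribed growth.

Its cutoffs require a weight $\sigma$ with $\omega(t^{1/\rho})=O(\sigma(t))$, a standing assumption of [A, §3]. For $\omega(t)\sim t^\vartheta$ this means $\rho>\vartheta$. The recent SG-calculus of Coriasco and Tokoro [CoT] is also built on formal sums.

Cappiello and Toft [CT] change quantization exactly, without formal sums, but in classes whose derivatives gain no decay. Example 4 shows that the exact symbol need not lie in any $GS^{m,\omega}_\rho$, so it cannot serve as the symbol in Theorem A.

### What is new

We keep only the low frequencies of the exact symbol. This makes all four parts above unnecessary and gives the following result for every weight and every $\rho\in(0,1]$.

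**Theorem 1.** *Let $a\in GA^{m,\omega}_\rho$ and $\tau\in\mathbb R$. Let $\mu$ be a function on $\mathbb R^{2d}$ with $\mu\ge ce^{-M\omega}$ for some $c,M>0$, and suppose that*
$$
|(\partial^\alpha a)(v,v,\xi)|\le C_nB_n(|\alpha|,z)\mu(z),\qquad z=(v,\xi).\tag{1}
$$
*The function $p$ defined by (7) below depends linearly on $a$ and has these properties.*

*(i) $\operatorname{Op}(a)-\operatorname{Op}_\tau(p)$ is regularizing.*

*(ii) Uniformly in all $N\ge0$, $\alpha$ and $z$,*
$$
|\partial^\alpha p_N(z)|+\Big|\partial^\alpha\Big(p-\sum_{j<N}p_j\Big)(z)\Big|\le C_nB_n(|\alpha|+2N,z)\,\mu(z).
$$

*(iii) Any symbol satisfying (i) differs from $p$ by an element of $\mathcal S_\omega(\mathbb R^{2d})$. Moreover, $\operatorname{Op}_\tau$ is injective on symbols.*

*Theorem 1 implies Theorem A.* Since $|z|\le|(v,v,\xi)|\le e|z|$, condition (1) always holds with $\mu=e^{m'\omega}$. The case $N=0$ of (ii) gives $p\in GS^{m',\omega}_\rho$. The supremum formula gives $W_{2n}(k+2N)\le W_n(k+N)W_n(N)$. Hence $B_{2n}(k+2N,z)\le B_n(k+N,z)$ wherever $W_n(N)\le\langle z\rangle^N$. Thus $p\sim\sum p_j$, with $R=1$. ∎

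We quote only two standard facts about the function spaces.

**(F1)** [BMT] There is $\chi\in\mathcal S_\omega(\mathbb R^{2d})$ with $0\le\chi\le1$, equal to $1$ for $|z|\le\frac14$ and to $0$ for $|z|\ge\frac12$. We fix such a $\chi$.

**(F2)** [BJO, §4] Full and partial Fourier transforms, and invertible linear changes of variables, are automorphisms of $\mathcal S_\omega$.

Several ingredients of the proof are classical. These are the recovery of a symbol from its kernel [S, §23], dyadic decomposition, frequency truncation of symbols as in paradifferential calculus [B], and truncation of expansions at an optimal order as in analytic and Gevrey calculus [BK].

## 2. A notation for estimates

The letter $t$ is reserved for an auxiliary variable in $[1,\infty)$. For a nonnegative nondecreasing function $G(t)$, put
$$
[G]_n=\sup_{t\ge1}G(t)e^{-n\omega(t)}.
$$
Write $X\preceq G$ if $|X|\le C_n[G]_n$ for every $n>0$. The constants must be independent of points, multi-indices, truncation orders and scales. They may depend on a parameter $\lambda$ when one is present.

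For example, $B_n(k,z)=[(t/\langle z\rangle)^{\rho k}]_{n\rho}$, so the symbol estimates read
$$
\partial^\alpha p\preceq(t/\langle z\rangle)^{\rho|\alpha|}e^{m\omega(z)}.
$$
The letter $M$ denotes constants that may increase from line to line but never depend on $n$ or $\lambda$. We also put
$$
h(x)=\max(x,x^\rho),\qquad\text{so that}\qquad c^\rho h(x)\le h(cx)\le c\,h(x)\quad(c\ge1).
$$

We use three rules.

**(R1)** *If $X\preceq t^ce^{c\omega(t)}G(ct)$ for a fixed $c\ge1$, then $X\preceq G$.* Indeed, $\log t$ and $\omega(ct)$ are $O(\omega(t)+1)$, so it suffices to increase $n$. In particular, a factor $C^k$ accompanying a $k$-th power of $t$, $t^\rho$ or $h(t\delta)$ can be dropped.

**(R2)** *If $X_1\preceq G_1$ and $X_2\preceq G_2$, then $X_1X_2\preceq G_1G_2$.* Taking the larger of two values of $t$ shows that $[G_1]_n[G_2]_n\le[G_1G_2]_n$. Together with (R1), this lets us use Leibniz's rule and linear changes of variables freely.

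**(R3)** *For $|x|\le r$ we have $\partial^\alpha x^\gamma\preceq(2r)^{|\gamma|}(t/r)^{|\alpha|}$.* With $k=|\alpha|\ge1$, we have $|\partial^\alpha x^\gamma|\le k!\,2^{|\gamma|}r^{|\gamma|-k}$. Since $\omega(t)=o(t)$, taking $t=ek$ gives $k!\le(ek)^ke^{-k}\le C_n[t^k]_n$.

The next lemma, a form of Legendre duality, chooses both the number of integrations by parts and the order of Taylor's formula.

**Lemma 2.** *For $\lambda>0$ and $s\ge1$ there is an integer $J=J(\lambda,s)\ge1$ such that*
$$
h(t/s)^J\le t\,e^{(\lambda/\rho)\omega(t)}e^{-\lambda\omega(s)}\qquad(t\ge1).
$$
*Consequently, on the right of $\preceq$, a factor $h(t/s)^J$ may be replaced by $e^{-\lambda\omega(s)}$, and a factor $\max(1,t/s)^J$ may be dropped. The constants do not depend on $s$.*

*Proof.* Let $\kappa\ge0$ be the right derivative of $\varphi$ at $\log s$. Convexity gives $(t/s)^\kappa\le e^{\omega(t)-\omega(s)}$. Take $J=\lfloor\lambda\kappa/\rho\rfloor+1$. Then $h(t/s)^J$ is at most $(t/s)^{\lambda\kappa}$ for $t\le s$, and at most $t\,(t/s)^{\lambda\kappa/\rho}$ for $t\ge s$. This proves the inequality. The consequences follow from (R1) and $\max(1,x)=\max(1,h(x))$. ∎

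Let $\hat f(\eta)=\int e^{-ix\cdot\eta}f(x)\,dx$. Integrating by parts $J(\lambda,|\eta|)$ times when $|\eta|\ge1$, we obtain for every $\lambda$
$$
\partial^\alpha f(x)\preceq t^{|\alpha|}H(x)\quad\Longrightarrow\quad
|\hat f(\eta)|\le C_\lambda\|H\|_{L^1}e^{-\lambda\omega(\eta)}.\tag{2}
$$

Call a smooth function $a(x,y,\xi)$ *tempered* if $\partial_y^\beta a\preceq t^{|\beta|}e^{M\omega(x,y,\xi)}$ for some $M$. By (2), the inner integral in $\operatorname{Op}(a)f(x)$ is then at most $C_\lambda e^{M\omega(x)-\lambda\omega(\xi)}$, with a larger $M$. Dominated convergence, first in $y$ and then in $\xi$, shows that for uniformly tempered functions
$$
a_l\to a\ \text{pointwise}\quad\Longrightarrow\quad
\operatorname{Op}(a_l)f\to\operatorname{Op}(a)f\ \text{pointwise},\tag{3}
$$
with a common majorant $Ce^{M\omega(x)}$.

## 3. Proof of Theorem 1

Use the coordinates $v=(1-\tau)x+\tau y$, $w=y-x$, $z=(v,\xi)$, and put
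$$
b(z,w)=a\big(v-\tau w,\;v+(1-\tau)w,\;\xi\big).
$$
Since $\langle(x,y,\xi)\rangle$ is comparable to $\langle(z,w)\rangle$,
$$
\partial^\alpha b(z,w)\preceq\Big(\frac{t\langle w\rangle}{\langle(z,w)\rangle}\Big)^{\rho|\alpha|}e^{M\omega(z,w)}.\tag{4}
$$
Since $\partial_w=-\tau\partial_x+(1-\tau)\partial_y$, the binomial formula gives
$$
p_j(z)=\sum_{|\beta|=j}\frac1{\beta!}D_\xi^\beta\partial_w^\beta b(z,0).\tag{5}
$$
Hence, by (1),
$$
\partial^\alpha p_j(z)\preceq\frac{d^j}{j!}\Big(\frac t{\langle z\rangle}\Big)^{\rho(|\alpha|+2j)}\mu(z).\tag{6}
$$
This proves the bound for $p_N$ in (ii). Write $S_N=\sum_{j<N}p_j$.

### Step 1. The symbol

Let $\zeta=(\theta,u)$ be the variable dual to $z=(v,\xi)$. Define
$$
\boxed{\;p(z)=\int P(z,z')\,dz',\qquad
P(z,z')=(2\pi)^{-2d}\int e^{i(z-z')\cdot\zeta}\chi(\zeta)\,b(z',u)\,d\zeta.\;}\tag{7}
$$
For a bounded function $\psi$, we also put $p^\psi(z)=\int P(z,z')\psi(z')\,dz'$.

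By (4) and (R3) with $r=\frac12$,
$$
\partial_\zeta^\gamma\big(\zeta^\alpha\chi(\zeta)b(z',u)\big)\preceq t^{|\gamma|}e^{M\omega(z')},
$$
uniformly in $\alpha$. Apply (2) and $\omega(z')\le L(\omega(z)+\omega(z-z')+1)$. For every $\lambda$ we get
$$
|\partial_z^\alpha P(z,z')|\le C_\lambda e^{M\omega(z)-\lambda\omega(z-z')},\qquad
|\partial^\alpha p^\psi(z)|\le C\|\psi\|_\infty e^{M\omega(z)}.\tag{8}
$$
In particular, $p$ is well defined and smooth. These bounds do not depend on $\alpha$.

### Step 2. The Fourier estimate

Call $\psi$ a *cutoff at scale $r\ge1$* if it is supported in $\{r/8\le\langle z\rangle\le2r\}$ and $\partial^\alpha\psi\preceq(t/r)^{|\alpha|}$. For such $\psi$, put
$$
F(\zeta,w)=\int e^{-iz\cdot\zeta}\psi(z)b(z,w)\,dz,\qquad
\delta=\frac{1+|w|}{r+|w|}\in\Big[\frac1r,1\Big].
$$
On the support of $\psi$, each derivative of $b$ costs $(t\delta)^\rho$ by (4). Each derivative of $\psi$ or $z^\gamma$ costs $t/r\le t\delta$. Leibniz's rule therefore gives
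$$
\partial_{z,w}^\alpha(z^\gamma\psi b)\preceq(4r)^{|\gamma|}h(t\delta)^{|\alpha|}e^{M\omega(r+|w|)}.
$$
Integrate by parts $l$ times in $z$, and absorb the volume $Cr^{2d}$ into the exponential. Uniformly in $l\ge0$,
$$
|\zeta|^l\,\partial_\zeta^\gamma\partial_w^\beta F(\zeta,w)\preceq(4r)^{|\gamma|}\,h(t\delta)^{l+|\beta|}\,e^{M\omega(r+|w|)}.\tag{9}
$$
Also, by (7) and Fubini's theorem,
$$
\widehat{p^\psi}(\zeta)=\chi(\zeta)F(\zeta,u).\tag{10}
$$

### Step 3. The high frequencies are regularizing

Let $|\zeta|\ge\frac14$, $w=u$ and $s=r+|\zeta|$. Then $\delta\le(1+|\zeta|)/s\le5|\zeta|/s$, so
$$
h(t\delta)\le5|\zeta|\,h(t/s),\qquad h(t\delta)\le t.
$$
Take $l=J(\lambda,s)$ in (9). By (R1) and Lemma 2,
$$
(\partial_\zeta^\gamma\partial_w^\beta F)(\zeta,u)\preceq(4s)^{|\gamma|}t^{|\beta|}e^{(M-\lambda)\omega(s)}.
$$
Here $(4s)^{|\gamma|}\le[t^{|\gamma|}]_n\,e^{n\omega(4s)}$, and for each $n$ we may take $\lambda$ as large as we like. Thus, for every $\lambda$,
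$$
\partial_\zeta^\alpha\big((1-\chi(\zeta))F(\zeta,u)\big)\preceq r^{-1}t^{|\alpha|}e^{-\lambda\omega(\zeta)}.\tag{11}
$$
By (F2), $(1-\chi(\zeta))F(\zeta,u)$ is the Fourier transform of some $g^\psi\in\mathcal S_\omega$. By (10), the Schwartz function $q=p^\psi+g^\psi$ satisfies $\hat q(\zeta)=F(\zeta,u)$.

The operators $\operatorname{Op}(\psi(v,\xi)a)$ and $\operatorname{Op}_\tau(q)$ have the kernels
$$
\int e^{-iw\cdot\xi}\psi(v,\xi)b(v,\xi,w)\,d\xi
\qquad\text{and}\qquad
\int e^{-iw\cdot\xi}q(v,\xi)\,d\xi.\tag{12}
$$
Both have Fourier transform $F((\theta,w),w)$ in $v$. Therefore
$$
\operatorname{Op}(\psi a)=\operatorname{Op}_\tau(p^\psi+g^\psi).\tag{13}
$$

Now let $\chi_\nu(z)=\chi(2^{-\nu}z)$, $\psi_0=\chi_0$, and $\psi_\nu=\chi_\nu-\chi_{\nu-1}$ for $\nu\ge1$. The $\psi_\nu$ are cutoffs at scale $2^\nu$, with uniform constants. By (11) and (F2), the series $g=\sum_\nu g^{\psi_\nu}$ converges in $\mathcal S_\omega$. Summing (13) gives
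$$
\operatorname{Op}(\chi_la)=\operatorname{Op}_\tau\Big(p^{\chi_l}+\sum_{\nu\le l}g^{\psi_\nu}\Big).
$$
By (4) and (8), the amplitudes on both sides are uniformly tempered and converge pointwise. So (3) yields
$$
\operatorname{Op}(a)=\operatorname{Op}_\tau(p)+\operatorname{Op}_\tau(g).
$$
The second formula in (12), together with (F2), shows that the regularizing operators are exactly the $\tau$-quantizations of elements of $\mathcal S_\omega$. This proves (i).

### Step 4. The expansion at one order

Fix $z_0$ and $\lambda$. Put $r=\langle z_0\rangle$ and $J=J(\lambda,r)$. We claim that, uniformly in $z_0$,
$$
\partial^\alpha(p-S_J)(z_0)\preceq\max(1,t/r)^{|\alpha|}\,e^{(M-\lambda)\omega(r)}.\tag{14}
$$

Take $\psi(z)=\chi((z-z_0)/r)$. This is a cutoff at scale $r$, equal to $1$ for $|z-z_0|\le r/4$. By the first bound in (8),
$$
|\partial^\alpha p^{1-\psi}(z_0)|\le C_\lambda e^{-\lambda\omega(r)}.
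$$
So we may replace $p$ by $p^\psi$ in (14).

Replacing $b$ by $\psi b$ in (5) does not change $S_J$ near $z_0$. After this replacement, the Fourier transform of $S_J$ is the Taylor polynomial
$$
T(\zeta)=\sum_{|\beta|<J}\frac{u^\beta}{\beta!}\,\partial_w^\beta F(\zeta,0).
$$
By (10) and Fourier inversion, it suffices to bound
$$
\int_{|\zeta|\le1/2}|F(\zeta,u)-T(\zeta)|\,d\zeta+\int_{|\zeta|\ge1/4}|\zeta|^{|\alpha|}|T(\zeta)|\,d\zeta.
$$
Only $|w|\le\frac12$ occurs here, so $\delta\le2/r$. Note also that $\sum_\beta1/\beta!=e^d$.

In the first integral, Taylor's formula and (9) with $l=0$, $|\beta|=J$ give
$$
F(\zeta,u)-T(\zeta)\preceq h(t/r)^Je^{M\omega(r)}.
$$
In the second, $|u^\beta|\le(4|\zeta|)^J$ for $|\beta|<J$. So (9) with $l=|\alpha|+2d+1+J$ gives
$$
|\zeta|^{|\alpha|+2d+1}T(\zeta)\preceq h(t/r)^J\max(1,t/r)^{|\alpha|+2d+1+J}e^{M\omega(r)}.
$$
By Lemma 2 and (R1), we may replace $h(t/r)^J$ by $e^{-\lambda\omega(r)}$ and drop $\max(1,t/r)^{2d+1+J}$. Integration in $\zeta$ proves (14).

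### Step 5. The expansion at every order

Fix $M>0$ so large that (8), (14) and $\mu\ge ce^{-M\omega}$ hold. Given $n,N,\alpha,z$, put
$$
r=\langle z\rangle,\quad k=|\alpha|,\quad \varepsilon=(t/r)^\rho,\quad E=[\varepsilon^{k+2N}]_n,\quad \lambda=n+2M.
$$
We must show that $|\partial^\alpha(p-S_N)(z)|\le C_nE\mu(z)$. Taking $t=r$ shows that $E\ge e^{-n\omega(r)}$.

*Case 1: $E\ge e^{2M\omega(r)}$.* No cancellation is needed. By (8), $|\partial^\alpha p|\le Ce^{M\omega(r)}\le CE\mu$. For $j<N$ we have $[\varepsilon^{k+2j}]_n\le\max(1,E)=E$, so (6) gives $|\partial^\alpha S_N|\le C_nE\mu$.

*Case 2: $E<e^{2M\omega(r)}$.* For $t\ge r$,
$$
\varepsilon^k\le\varepsilon^{k+2N}\le Ee^{n\omega(t)}\le e^{\lambda\omega(t)}.
$$
Hence $[\max(1,t/r)^k]_{\lambda/\rho}\le1$. With $J=J(\lambda,r)$, estimate (14) gives
$$
|\partial^\alpha(p-S_J)|\le C_ne^{-(n+M)\omega(r)}\le C_nE\mu.
$$
It remains to pass from $S_J$ to $S_N$. For $j$ between $N$ and $J$, in either order,
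$$
\varepsilon^{k+2j}\le\varepsilon^{k+2N}\max(1,t/r)^{2J}+h(t/r)^J.
$$
Indeed, the first term suffices unless $J\le j<N$ and $\varepsilon<1$, and then the second suffices. By (6) and Lemma 2,
$$
|\partial^\alpha(S_J-S_N)|\le C_n\big(E+e^{-\lambda\omega(r)}\big)\mu\le2C_nE\mu.
$$
This proves (ii).

### Step 6. Uniqueness

Regularizing operators have $\tau$-symbols in $\mathcal S_\omega$. So it suffices to show that $q=0$ whenever $q((1-\tau)x+\tau y,\xi)$ is tempered and $\operatorname{Op}_\tau(q)=0$.

For $f_1,f_2\in\mathcal S_\omega(\mathbb R^d)$, apply Fubini's theorem to $\chi_lq$ and then use (3). This gives
$$
0=\int f_1\operatorname{Op}_\tau(q)f_2\,dx=\int qV\,dz,
$$
where
$$
V(v,\xi)=\int e^{-iw\cdot\xi}f_1(v-\tau w)f_2(v+(1-\tau)w)\,dw\in\mathcal S_\omega .
$$
Fix nonzero $f_1,f_2$, so that $V\ne0$. Translating and modulating $f_1$ and $f_2$ produces every translate and modulate of $V$, up to a constant factor. Thus the integrable function $q\,V(\cdot-z_0)$ has zero Fourier transform for every $z_0$. Hence $q=0$, which proves (iii). ∎

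## 4. A consequence and an example

The following corollary recovers the change-of-quantization formula and the invariance of hypoellipticity [A, Theorems 3.12 and 6.8].

**Corollary 3.** *Let $a_1\in GS^{m,\omega}_\rho$ and $\tau_1,\tau_2\in\mathbb R$. There is $a_2\in GS^{m,\omega}_\rho$ such that $\operatorname{Op}_{\tau_1}(a_1)-\operatorname{Op}_{\tau_2}(a_2)$ is regularizing and, in order $m$,*
$$
a_2\sim\sum_j(\tau_1-\tau_2)^j\sum_{|\beta|=j}\frac1{\beta!}\partial_\xi^\beta D_x^\beta a_1.
$$
*It can be chosen to inherit each of the following properties from $a_1$.*

*(a) For some $c>0$, $|a_1|\ge ce^{m\omega}$ outside a compact set.*

*(b) For a Gevrey weight $\sigma(t)=(t^\vartheta-1)_+$, $0<\vartheta<1$, with $\omega(t^{1/\rho})=o(\sigma(t))$,*
$$
|\partial^\alpha a_1(z)|\le C_n\langle z\rangle^{-\rho|\alpha|}e^{m\omega(z)}\sup_{t\ge1}t^{|\alpha|}e^{-n\sigma(t)}.
$$

*Proof.* Because $\langle(z,w)\rangle\le\langle z\rangle\langle w\rangle$, the function $a_1((1-\tau_1)x+\tau_1y,\xi)$ is an amplitude of some order. It satisfies (1) with $\mu=e^{m\omega}$. Apply Theorem 1 with $\tau=\tau_2$ and put $a_2=p$. Here $b(z,w)=a_1(v+(\tau_1-\tau_2)w,\xi)$, so (5) gives the stated terms.

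The case $N=1$ of (ii) gives $|a_2-a_1|\le C\langle z\rangle^{-2\rho}e^{m\omega}$. Thus (a) is inherited.

For (b), choose $\chi$ for the weight $\tilde\omega(t)=\sigma(t^\rho)$. Since $\omega=o(\tilde\omega)$, this $\chi$ also serves for $\omega$. Theorem 1 then applies to the same function (7) with either weight and with $\mu=e^{m\omega}$. For $\tilde\omega$, the case $N=0$ of (ii) is exactly (b) for $a_2$. ∎

Property (b) defines Asensio's mixed class. Within it, (a) is equivalent to membership in $HGS^{m,m;\omega}_\rho$. Indeed, the remaining bounds of [A, Definition 6.1] follow from (b) with $n=1$, division by (a), and convexity of the Young conjugate.

**Example 4 (the regularizing term is necessary).** Take $d=\rho=1$, $\tau=0$ and $\omega(t)=(\sqrt t-1)_+$. Let $f\in\mathcal S_\omega(\mathbb R)$ be nonzero, even, nonnegative and supported in $[-\frac12,\frac12]$. Then $a=f(x)f(y)f(\xi)$ is an amplitude of every order. Its kernel
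$$
K(x,y)=f(x)f(y)\int\cos((x-y)\xi)f(\xi)\,d\xi
$$
is nonnegative and nonzero. So $k(y)=\int K(x,y)\,dx$ is nonzero and compactly supported.

By Step 6, the only possible exact symbol is
$$
q(x,\xi)=(2\pi)^{-1}\int e^{i(y-x)\xi}K(x,y)\,dy.
$$
It is supported in $|x|\le\frac12$, and $\hat k(-\xi)=2\pi\int e^{ix\xi}q(x,\xi)\,dx$.

Suppose that $q\in GS^{m,\omega}_1$ for some $m$. For $|\xi|\ge1$, integrating by parts $J=J(1,\xi^2)$ times gives
$$
\hat k(-\xi)\preceq(t/\xi^2)^Je^{M\omega(\xi)}.
$$
By Lemma 2, $|\hat k(\xi)|\le Ce^{M\sqrt{|\xi|}-|\xi|}$. Then $k$ is real analytic, a contradiction. So $\operatorname{Op}(a)$ has no exact symbol in any $GS^{m,\omega}_1$.

## References

[A] V. Asensio, *Quantizations and global hypoellipticity for pseudodifferential operators of infinite order in classes of ultradifferentiable functions*, Mediterr. J. Math. 19 (2022). Numbering follows arXiv:2104.09198.

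[AJ] V. Asensio and D. Jornet, *Global pseudodifferential operators of infinite order in classes of ultradifferentiable functions*, RACSAM 113 (2019); arXiv:1902.02112.

[B] J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981), 209–246.

[BJO] C. Boiti, D. Jornet and A. Oliaro, *Regularity of partial differential operators in ultradifferentiable spaces and Wigner type transforms*, J. Math. Anal. Appl. 446 (2017), 920–944.

[BK] L. Boutet de Monvel and P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier 17 (1967), 295–323.

[BMT] R. W. Braun, R. Meise and B. A. Taylor, *Ultradifferentiable functions and Fourier analysis*, Results Math. 17 (1990), 206–237.

[CT] M. Cappiello and J. Toft, *Pseudo-differential operators in a Gelfand–Shilov setting*, Math. Nachr. 290 (2017); arXiv:1505.04096.

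[CoT] S. Coriasco and P. M. Tokoro, *Gelfand–Shilov spaces and operators with ultradifferential weighted symbols on non-compact manifolds*, arXiv:2606.27327.

[FGJ] C. Fernández, A. Galbis and D. Jornet, *Pseudodifferential operators on non-quasianalytic classes of Beurling type*, Studia Math. 167 (2005), 99–131.

[P] B. Prangoski, *Pseudodifferential operators of infinite order in spaces of tempered ultradistributions*, J. Pseudo-Differ. Oper. Appl. 4 (2013); arXiv:1303.6064.

[S] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
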